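\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\G}{\mathsf G}
\newcommand{\E}{\mathsf E}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{\sc Limit spectra and sharp resolvent estimates for composite elastic plates with high contrast}
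\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional linear elasticity in a bounded plate of thickness $h$ with $\eps$-periodic soft inclusions of relative stiffness $\mu^2$. We determine the Hausdorff limit of the spectrum on every spectral scale and for every way in which $h,\eps,\mu$ tend to zero, for Lipschitz geometry and without material symmetries. In particular, for $\mu=\eps$ the order-one limit spectrum of the full operator has infinitely many gaps if $h/\eps$ has a finite positive limit, and none if this limit is $0$ or $\infty$. We also approximate the resolvent, in the operator norm and uniformly in all parameters, by that of a two-scale plate operator. For a smooth clamped plate the error is of the exact order of the ratio of $h+\eps$ to the flexural wavelength.
\end{abstract}

\section{Introduction}
Periodic composites with soft inclusions have an effective mass that depends on the frequency and changes sign, which opens gaps in their spectrum \cite{Zh,HL}. For plates, such gaps have been computed in \cite{HW}, and derived by homogenising two-dimensional plate equations in \cite{RM}; see also \cite{FCM}. The derivation from three-dimensional elasticity is due to Bu\v{z}an\v{c}i\'c, Cherednichenko, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{BCVZ}. For a list of relations between the thickness $h$, the period $\eps$ and the contrast $\mu$, they proved two-scale convergence of resolvents and of solutions to the wave equation, and Hausdorff convergence of spectra of orders $h^2$ and one.

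Those results carry no rates, and require $C^{1,1}$ inclusions when $h\ll\eps$. Moreover, the order-one spectrum is treated only for materials with a planar symmetry, and only on the subspace of membrane displacements. For the full operator it is stated in \cite[Sections 1 and 3.3]{BCVZ} that the order-one limit spectrum fills the half-line.

Operator-norm estimates for high-contrast media in the whole space are given in \cite{CC,CEK,CKS} and, for elasticity, in \cite{CKVZ}. Fibres and scalar resonant thin structures have recently been treated in \cite{CK,CW}. For plates in moderate contrast, sharp estimates on the infinite plate are proved in \cite{CV}, and two-scale expansions on bounded plates are studied in \cite{ELLL}. We know of no earlier operator-norm estimate for three-dimensional plates with high contrast.

The present paper has two main results. Theorem \ref{t:spec} gives the limit spectrum of the full operator on an arbitrary spectral scale $s$, with no relation imposed between $h,\eps,\mu\to0$, no symmetry and no smoothness. It contains the limit spectra found in \cite{BCVZ} for the full operator. It also shows that the statement about the half-line fails precisely when $h/\eps$ has a finite positive limit (Corollary \ref{c:gaps}). The reason is that flexural waves of frequency of order one then have length $\sqrt h\gg\eps$, so a negative effective mass stops them.

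Theorem \ref{t:res} is an operator-norm estimate on the bounded plate, uniform in $h,\eps,\mu,s$. For a smooth clamped plate it comes with a matching lower bound, valid for every medium. For Lipschitz plates clamped along finitely many arcs we obtain a positive power of the same quantity; we do not determine the best power in that case.

Several of our tools are known. The elimination of the inclusions and the counting of Bloch eigenvalues are in the spirit of \cite{HL,Fr,CEK}. The decomposition of displacements rests on Griso's \cite{Gr05}; related Kirchhoff--Love decompositions appear in \cite{BCVZ,Gr23}. The use of smoothing, boundary cut-offs, duality and Meyers estimates follows \cite{Gr06,Su}. Quasimodes with alternating signs are taken from \cite{BCVZ}, where the idea is credited to Cherdantsev.

Section \ref{s:not} fixes the setting, Section \ref{s:main} states the results and Section \ref{s:proofs} proves them. The Appendix contains the Korn, extension and regularity estimates.

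\section{Notation and setup}\label{s:not}
Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain, let $\gamma_{\rm D}\subset\partial\omega$ have positive length, and put $I=(-1/2,1/2)$, $\Omega=\omega\times hI$ and $\omega_r=\{\hat x\in\omega:\dist(\hat x,\partial\omega)<r\}$. We write $x=(\hat x,x_3)$, $v=(v_*,v_3)$, $e(v)=\sym\nabla v$ and $a\odot b=\sym(a\otimes b)$. The map $\iota$ completes a $2\times2$ matrix by zeros to a $3\times3$ matrix.

Integrals across the thickness are always divided by the thickness. Functions are complex-valued, $\|\cdot\|$ is the $L^2$ norm, and $a(v)=a(v,v)$ for a form $a$. Inner products $(\cdot,\cdot)$, adjoints and operator norms are weighted by the density. Constants $C,c>0$ never depend on $h,\eps,\mu\in(0,1]$ or $s>0$.

\subsection{The operator of linear elasticity}
Let $Y=(0,1)^2$, and let $Y_0\neq\emptyset$ be a Lipschitz open set with $\overline{Y_0}\subset Y$ and $Y_1=Y\setminus\overline{Y_0}$ connected. A \emph{cell} is a square $\eps(Y+n)$, $n\in\mathbb Z^2$. It is \emph{interior} if it lies in $\omega$, and $\omega^\eps$ is the union of the interior cells. The soft part $\Omega_0$ is the union of the sets $\eps(Y_0+n)\times hI$ over interior cells, and $\Omega_1=\Omega\setminus\overline{\Omega_0}$.

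The real elasticity tensors $\C_0(y),\C_1(y)$ and the densities $\rho_0(y),\rho_1(y)$ are measurable, $Y$-periodic, bounded and uniformly positive (the tensors on symmetric matrices). Only the usual symmetries $\C_{ijkl}=\C_{jikl}=\C_{klij}$ are assumed. We put $(\C^\mu,\rho)=(\mu^2\C_0,\rho_0)$ on $Y_0$ and $(\C_1,\rho_1)$ on $Y_1$, and $\rho^\eps=\rho_j(\hat x/\eps)$ on $\Omega_j$. The operator $\A$ in $L^2(\Omega;\rho^\eps)$ is defined by the form
\[
a(u,v)=\int_{\Omega_1}\C_1(\hat x/\eps)e(u):\overline{e(v)}+\mu^2\int_{\Omega_0}\C_0(\hat x/\eps)e(u):\overline{e(v)}
\]
on $\V=\{v\in H^1(\Omega)^3:v=0\text{ on }\gamma_{\rm D}\times hI\}$. Up to a rescaling of $x_3$, it is the operator $\A_{\eps_h}$ of \cite{BCVZ}.

\subsection{Further notation}
We study $\A/s$, where $s>0$ is the spectral scale. Set
\[
\delta=\frac h\eps,\quad\hat\delta=\min\{1,\delta\},\quad\eta=\max\{h,\eps\},\quad
k=\max\bigl\{1,(s/h^2)^{1/4}\bigr\},\quad q=\frac{s\eps^2}{\mu^2\hat\delta^2}.
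\]
Thus $k$ is the flexural wavenumber, and $q$ compares $s$ with the first eigenvalue of an inclusion. Note that
\begin{equation}\label{e:par}
\sqrt s\le hk^2,\qquad \sqrt s\,\eps\eta/h=\mu\sqrt q .
\end{equation}
For a plate displacement $U=(u,w)\in H^1(\omega)^2\times H^2(\omega)$ and a pair $G=(A,B)$ of symmetric $2\times2$ matrices, put
\[
KU=(u-x_3\nabla w,\,w),\qquad \G U=(e(u),\,h\nabla^2w),\qquad \E G=\iota(A-tB),\quad t=x_3/h .
\]
Then $e(KU)=\E\G U$. The space $\U$ consists of those $U$ for which $u,w,\nabla w$ vanish on $\gamma_{\rm D}$. On $Z=Y\times I$ we use the strain $e_\delta(N)=\sym(\nabla_yN\,|\,\delta^{-1}\partial_tN)$.

\subsection{Guide to the scaling regimes}
The regimes of \cite{BCVZ} correspond to the following values, where $\delta_0=\lim\delta$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\mu$&$\delta_0$&$s$&$q$&$\eta k$\\\hline
$\eps$&$(0,\infty)$&$h^2$&$\to0$&$\eta$\\
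$\eps h$&$(0,\infty]$&$h^2$&$\hat\delta^{-2}$&$\eta$\\
$\eps^2$&$0$&$h^2$&$1$&$\eta$\\
$\eps$&$[0,\infty]$&$1$&$\hat\delta^{-2}$&$\eta/\sqrt h$\\\hline
\end{tabular}
\end{center}

\section{Main results}\label{s:main}
\subsection{Effective tensors and effective mass}
Consider the following closed subspaces of $L^2(Z)$, in which all functions are periodic in $y$:
\begin{gather*}
\mathfrak C_\delta=\{e_\delta(N)\}\quad(0<\delta<\infty),\qquad
\mathfrak C_\infty=\{\sym(\nabla_yN(y,t)\,|\,0)+g(t)\odot e_3\},\\
\mathfrak C_0=\{\iota(e(\varphi_1(y))-t\nabla^2\varphi_2(y))+g(y,t)\odot e_3\}.
\end{gather*}
For $\delta\in[0,\infty]$ and $\mu\in[0,1]$ define the quadratic form
\[
Q^\mu_\delta(G)=\inf_{E\in\mathfrak C_\delta}\int_Z\C^\mu(\E G+E):\overline{(\E G+E)} .
\]
The forms $Q^0_\delta$ are the effective tensors of \cite[Section 3.1]{BCVZ}.

For $0<\delta<\infty$ let $B_\delta$ be the operator in $L^2(Y_0\times I;\rho_0)$ with the form $\hat\delta^{-2}\int\C_0e_\delta(z):\overline{e_\delta(z)}$ on fields vanishing on $\partial Y_0\times I$. Put $\Sigma_\delta=\sigma(B_\delta)$. The effective mass is the symmetric matrix
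\begin{equation}\label{e:m}
m_\delta(\zeta)_{ij}=\delta_{ij}\int_Y\rho+\zeta\bigl((B_\delta-\zeta)^{-1}e_i,e_j\bigr),\qquad\zeta\in\R\setminus\Sigma_\delta,\quad i,j=1,2,3.
\end{equation}

For $\delta=0$, define $\C_0^{\rm r}A:A=\min_{d}\C_0(\iota A+d\odot e_3):(\iota A+d\odot e_3)$. Let $B_0$ be the operator in $L^2(Y_0;\rho_0)$ with the form $\frac1{12}\int\C_0^{\rm r}\nabla^2w:\nabla^2\bar w$ on $H^2_0(Y_0)$, and let $\Sigma_0=\sigma(B_0)$. We define $m_0$ by \eqref{e:m}, with the resolvent acting on the third component and annihilating the other two.

For $\delta=\infty$, we define $m_\infty$ by \eqref{e:m}, where $B_\infty$ is given by the form of $B_1$ restricted to $t$-independent fields. The set $\Sigma_\infty$ is the union of the spectra of the elasticity operators with coefficients $\C_0,\rho_0$ in $Y_0\times\R$ and $Y_0\times\R_\pm$, clamped on the lateral surface and free at the end. We use the following facts from \cite[Section 3.3.5]{BCVZ}: there is $\zeta_*>0$ such that
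\begin{equation}\label{e:strip}
\sigma(B_\infty)\subset[\zeta_*,\infty)\subset\Sigma_\infty,\qquad\text{and}\qquad\Sigma_\delta\to\Sigma_\infty\ \text{ as }\delta\to\infty .
\end{equation}
As there, convergence of sets is in the Hausdorff sense: each point of the limit set is a limit of points of the sets, and all subsequential limits of such points lie in the limit set.

\begin{proposition}\label{p:cell}
For $0<\delta<\infty$ one has $B_\delta\ge c$ and
\[
c|G|^2\le Q^0_\delta(G)\le Q_\delta^\mu(G)\le(1+C\mu^2)Q^0_\delta(G)\le C|G|^2 .
\]
If $\delta\to\delta_0\in[0,\infty]$ and $\mu\to0$, then $Q_\delta^\mu\to Q^0_{\delta_0}$, $\Sigma_\delta\to\Sigma_{\delta_0}$, and $m_\delta\to m_{\delta_0}$ locally uniformly on $\R\setminus\Sigma_{\delta_0}$.
\end{proposition}

\subsection{Resolvent estimates}\label{s:res}
Let $\cL=L^2(\omega\times Z;\rho)^3$, and let $P$ be the orthogonal projection onto $\cL_0=L^2(\omega)^3+L^2(\omega\times Y_0\times I)^3$. The operator $\A^{\rm eff}$ in $\cL_0$ is defined by the form
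\[
U+z\ \mapsto\ b(U)+\frac{\mu^2}{\eps^2}\int_{\omega\times Y_0\times I}\C_0e_\delta(z):\overline{e_\delta(z)},\qquad
b(U,V)=\int_\omega Q^\mu_\delta(\G U,\G V),
\]
where $U\in\U$ and $z=0$ on $\omega\times\partial Y_0\times I$. It has the structure of the limit operators of \cite{BCVZ}, but keeps the actual value of $\delta$ and both the membrane and the bending stiffness.

The unfolding operator is given by $\T v(\hat x,y,t)=v(\eps(n+y),ht)$ for $\hat x$ in an interior cell $\eps(Y+n)$, and $\T v=0$ elsewhere. It is a partial isometry into $\cL$, and $\Pi=\T^*\T$ is multiplication by $\chi_{\omega^\eps}$. Put
\[
R=(\A/s+1)^{-1},\qquad\cR=(\A^{\rm eff}/s+1)^{-1}P .
\]

\begin{theorem}\label{t:res}
Suppose that $\gamma_{\rm D}$ is a finite union of non-degenerate arcs. There is $\alpha\in(0,1]$, with $\alpha=1$ if $\partial\omega$ is smooth and $\gamma_{\rm D}=\partial\omega$, for which the following statements hold.
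\begin{enumerate}
\item For all $h,\eps,\mu\in(0,1]$ and $s>0$,
\begin{equation}\label{e:main}
\|\T R-\cR\T\|+\|R-\T^*\cR\T\|+\dist_{\rm H}\bigl(\sigma(R),\sigma(\cR)\bigr)\le C(\eta k)^\alpha ,
\end{equation}
where $\dist_{\rm H}$ is the Hausdorff distance.
\item If $\eta\le c$ and $s\ge h^2$, each of the two norms in \eqref{e:main} is at least $c\min\{1,\eta k\}$.
\item Suppose that $\C_0,\C_1$ are invariant under the reflection $x_3\mapsto-x_3$. For the restrictions of the operators to membrane fields ($v_*$ even and $v_3$ odd across the thickness), \eqref{e:main} holds with $k$ replaced by $\max\{1,\sqrt s\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a smooth clamped plate the error is $O(h+\eps)$ in every setting in which \cite{BCVZ} proves spectral convergence. By Proposition \ref{p:cell}, replacing $Q_\delta^\mu$ by $Q^0_\delta$ adds only $O(\mu^2)$. For the full operator with $s=1$, the two norms tend to zero if and only if $h/\eps^2\to\infty$. We claim sharpness for the norms only, and we do not treat the anisotropically rescaled loads of \cite{BCVZ}.
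\end{remark}

\subsection{Limit spectrum}\label{s:spec}
Here $\gamma_{\rm D}$ is any set of positive length. Consider a sequence with $h,\eps,\mu\to0$ and arbitrary $s>0$. After passing to a subsequence, the limits
\[
\delta_0=\lim\delta,\qquad q_0=\lim q,\qquad p_{\rm b}=\lim s/h^2,\qquad p_{\rm m}=\lim s
\]
exist in $[0,\infty]$. Write $Q_*=Q^0_{\delta_0}$. Let $\A^{\rm memb}$ and $\A^{\rm bend}$ be the operators in the unweighted spaces $L^2(\omega)^2$ and $L^2(\omega)$ with the forms
\[
u\mapsto\int_\omega Q_*\bigl((e(u),0)\bigr),\qquad w\mapsto\min_u\int_\omega Q_*\bigl((e(u),\nabla^2w)\bigr),\qquad(u,w)\in\U .
\]
For $q_0<\infty$ put $\Sigma=q_0^{-1}\Sigma_{\delta_0}$, which is empty if $q_0=0$. On $[0,\infty)\setminus\Sigma$ define the Zhikov matrix and, where $\beta_{33}\ne0$, its Schur complement:
\[
\beta(\lambda)=\lambda\,m_{\delta_0}(q_0\lambda),\qquad
\beta^\sharp_{ij}=\beta_{ij}-\beta_{i3}\beta_{3j}/\beta_{33},\quad i,j=1,2 .
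\]

\begin{theorem}\label{t:spec}
The sets $\sigma(\A/s)$ converge to a set $\Lambda$. If $q_0=\infty$, then $\Lambda=[0,\infty)$. If $q_0<\infty$, then $\Lambda$ consists of $\Sigma$ and of those $\lambda\in[0,\infty)\setminus\Sigma$ that satisfy the condition in the table.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
&Regime&Condition on $\lambda$\\\hline
{\rm(a)}&$p_{\rm b}=0$&never satisfied\\
{\rm(b)}&$0<p_{\rm b}<\infty$&$p_{\rm b}\beta_{33}(\lambda)\in\sigma(\A^{\rm bend})$\\
{\rm(c)}&$p_{\rm b}=\infty$, $p_{\rm m}=0$&$\beta_{33}(\lambda)\ge0$\\
{\rm(d)}&$0<p_{\rm m}<\infty$&$\beta_{33}(\lambda)\ge0$, or else $\ker(\A^{\rm memb}-p_{\rm m}\beta^\sharp(\lambda))\ne\{0\}$\\
{\rm(e)}&$p_{\rm m}=\infty$&$\beta(\lambda)$ is not negative definite\\\hline
\end{tabular}
\end{center}
\end{theorem}

The results of \cite{BCVZ} for the full operator belong to case (b).

\begin{corollary}\label{c:gaps}
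Let $\mu=\eps$ and $s=1$. If $\delta_0\in\{0,\infty\}$, then $\Lambda=[0,\infty)$. If $0<\delta_0<\infty$, then $\Lambda$ has infinitely many gaps, for every choice of the materials and of $Y_0$.
\end{corollary}

\subsection{Evolution equations}\label{s:evo}
\begin{corollary}\label{c:evo}
Under the assumptions of Theorem \ref{t:res}, for every time $T\in\R$,
\[
\Bigl\|\Bigl(\cos\bigl(T\sqrt{\A/s}\bigr)\T^*-\T^*\cos\bigl(T\sqrt{\A^{\rm eff}/s}\bigr)\Bigr)\cR^2\Bigr\|\le C(1+T^2)(\eta k)^\alpha .
\]
\end{corollary}
Integration in $T$ and Duhamel's formula give the corresponding estimates for initial velocities and for loads.

\section{Proofs}\label{s:proofs}
\subsection{Proof of Proposition \ref{p:cell}}
The bound $B_\delta\ge c$ is \eqref{e:incl}. In the unit cell, $\E G$ is the strain of a polynomial field. By Lemma \ref{l:ext}, any competitor $\E G+e_\delta(N)$ can therefore be modified in $Y_0\times I$ so that its norm on $Z$ is controlled by its norm on $Y_1\times I$. This gives $Q^\mu_\delta\le(1+C\mu^2)Q^0_\delta$. It also gives coercivity, because the in-plane block of a competitor has $y$-mean $A-tB$.

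The convergences are clear for $0<\delta_0<\infty$, where the forms depend continuously on $\delta$ in norm. Let $\delta_0\in\{0,\infty\}$. Smooth elements of $\mathfrak C_0$ and $\mathfrak C_\infty$ are strong limits of $e_\delta$ applied to $(\varphi_1-t\nabla\varphi_2,\varphi_2/\delta)+\delta\int_0^tg$ and to $N+\delta\int_0^tg$, respectively.

Conversely, weak limits of bounded sequences $e=e_\delta(N)$ lie in $\mathfrak C_{\delta_0}$. It suffices to check this for each Fourier mode in $y$. The zero mode has the form $g(t)\odot e_3$. Any other mode is, after a rotation, $N={\rm e}^{i\kappa y_1}U(t)$. If $\delta\to\infty$, then $U$ is bounded by Lemma \ref{l:four}, so $\delta^{-1}U'\to0$ in distributions. If $\delta\to0$, then $U_2'=2\delta e_{23}$ and $U_1''=2\delta e_{13}'-i\kappa\delta^2e_{33}$ tend to zero in distributions, so in the limit $U_2$ is constant and $U_1$ is affine, as required. Hence $Q^\mu_\delta\to Q^\mu_{\delta_0}$ for fixed $\mu>0$ (cf.\ \cite{NV}). Since $Q^\mu_{\delta_0}\downarrow Q^0_{\delta_0}$ as $\mu\downarrow0$, the uniform bounds give the joint limit.

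Let $\delta\to0$, and let $z$ be bounded in the form norm of $B_\delta$. Extend $z$ by zero and apply Lemma \ref{l:dec} to $z/\delta$ on the clamped plate $Y\times\delta I$. Along a subsequence, $z\to(0,0,w)$ in $L^2$ with $w\in H_0^2(Y_0)$, and the in-plane block of $e_\delta(z)/\delta$ converges weakly to some $e(u)-t\nabla^2w$. So the lower limit of the energies is at least the form of $B_0$ at $w$. The fields $K(0,w)-y_3^2d/2$, with $y_3=\delta t$ and $w,d\in C_c^\infty(Y_0)$, give the matching upper bound. This $\Gamma$-convergence, together with the compactness, implies $B_\delta^{-1}\to0\oplus0\oplus B_0^{-1}$ in norm. The convergence of $\Sigma_\delta$ and $m_\delta$ follows.

Let $\delta\to\infty$ and $\zeta\notin\Sigma_\infty$. By \eqref{e:strip}, $z=(B_\delta-\zeta)^{-1}e_i$ is bounded in energy, hence in $L^2(I;H^1_0(Y_0))$ by Lemma \ref{l:four}. Since $\delta^{-1}\partial_tz\to0$ in distributions, its weak limit is $(B_\infty-\zeta)^{-1}e_i$. Thus $m_\delta\to m_\infty$ pointwise, and locally uniformly because the derivatives are locally bounded. \qed

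\subsection{Auxiliary constructions}
\noindent{\bf A. Elimination of the inclusions}

Let $\V_0$ consist of the fields in $\V$ that vanish on $\Omega_1$, let $W$ be its $a$-orthogonal complement, and write $v=v^W+v^0$. On each inclusion $v^W$ minimises the energy for its trace. Lemma \ref{l:ext} and \eqref{e:incl} give
\begin{equation}\label{e:split}
\|e(v^W)\|\le C\|e(v)\|_{L^2(\Omega_1)},\qquad\|v^0\|\le C(\eps\eta/h)\|e(v^0)\| .
\end{equation}
These bounds hold cell by cell. They therefore apply also to quasi-periodic fields on the infinite periodic plate, for which norms are always root mean squares over a cell.

On $\V_0$ the form $a/s$ defines an operator $A_0$, which is a direct sum of copies of $q^{-1}B_\delta$. For real $\lambda\notin q^{-1}\Sigma_\delta$ put
\[
S_\lambda=1+\lambda(A_0-\lambda)^{-1}\chi_{\Omega_0},\qquad
\cS_\lambda=1+\lambda(q^{-1}B_\delta-\lambda)^{-1}\chi_{Y_0},
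\]
the second operator acting in $\cL$. Both are self-adjoint, and $\T S_\lambda=\cS_\lambda\T$. The operator $S_\lambda$ acts cell by cell and does not change values on $\Omega_1$. For $U,V\in L^2(\omega)^3$ one has $(\cS_\lambda U,V)=\int m_\delta(q\lambda)U\cdot\bar V$. On $W$ define
\[
\ft_\lambda(v,v')=a(v,v')/s-\lambda(S_\lambda v,v').
\]
For $v\in W$ the field $S_\lambda v\in v+\V_0$ solves the eigenvalue equation inside the inclusions. Hence
\begin{equation}\label{e:schur}
a(S_\lambda v,v')/s-\lambda(S_\lambda v,v')=\ft_\lambda\bigl(v,(v')^W\bigr)\qquad\forall v'\in\V .
\end{equation}

\medskip\noindent{\bf B. Slowly varying fields}

Put $[v]=\|v\|+s^{-1/2}\|e(v)\|$. Whenever we write $v=KV+r$ with $V=(u,w)$, this is the decomposition of Lemma \ref{l:dec}.

\begin{lemma}\label{l:slow}
Let $\eta k\le1$, and let $v=KV+r$ satisfy \eqref{e:dec}. Then
\begin{gather*}
\|V\|+k^{-1}\|\nabla V\|\le C[v],\qquad\|v-V\|+\|\T v-V\|_{L^2(\omega^\eps\times Z)}\le C\eta k[v],\\
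\|\T v-V\|+\|v\|_{L^2(\omega_{3\eps}\times hI)}\le C(\eta k)^{1/2}[v].
\end{gather*}
The last exponent can be replaced by $1$ if $V=0$ on $\partial\omega$. The lemma applies to $v=KU$, $U\in\U$, with $r=0$, and $[KU]\le C(\|U\|+s^{-1/2}\|\G U\|)$.
\end{lemma}
\begin{proof}
Let $[v]=1$. By \eqref{e:dec} and \eqref{e:par},
\begin{equation}\label{e:small}
\|r\|\le C(hk)^2,\qquad\|u\|_{H^1}\le Chk^2,\qquad\|w\|_{H^2}\le Ck^2 .
\end{equation}
The thickness mean of $KV$ is $V$, so $\|V\|\le C$, and interpolation gives $\|\nabla w\|\le Ck$. The second bound follows from $v-V=r-x_3(\nabla w,0)$ and Poincar\'e's inequality on cells. For the third, note that $\omega\setminus\omega^\eps\subset\omega_{3\eps}$ up to a null set. Use $\|V\|^2_{L^2(\omega_{3\eps})}\le C\eps\|V\|\|V\|_{H^1}$, or $\|V\|_{L^2(\omega_{3\eps})}\le C\eps\|\nabla V\|$ if $V\in H^1_0$. The last claim follows from Korn's inequality in $\omega$ and the same interpolation.
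\end{proof}

\noindent{\bf C. Correctors}

For a smooth scalar function $\varphi(\hat x)$ define $\varphi\bullet v=\varphi v-x_3v_3(\nabla\varphi,0)$. Direct differentiation gives
\begin{equation}\label{e:bullet}
e(\varphi\bullet v)=\varphi\,e(v)+D_\varphi v,\qquad
D_\varphi v=(\nabla\varphi,0)\odot\bigl((v_*,0)-x_3\nabla v_3\bigr)-x_3v_3\,\iota(\nabla^2\varphi).
\end{equation}
The point of this product is that $v_3$ enters $D_\varphi v$ only with the small factor $x_3$.

Let $G_1,\dots,G_6$ be a real orthonormal basis of the pairs $G$. Let $N_j$ be the mean-zero minimiser for $Q^\mu_\delta(G_j)$, rescaled to an $\eps$-periodic field on $\R^2\times hI$ with the same strain. Put $E_j=\E G_j+e(N_j)$ and $\sigma_j=\C^\mu(\hat x/\eps)E_j$. Then $\int\sigma_j:e(v)=0$ for all $v\in H^1(\R^2\times hI)^3$ with bounded support. By \eqref{e:split}, by \eqref{e:modes}, and by Poincar\'e's inequality in $x_3$ for the zero mode,
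\begin{equation}\label{e:N}
\|E_j\|\le C,\qquad\|(N_j)_*\|+h\|\nabla(N_j)_3\|\le C\eta,\qquad h\|(N_j)_3\|\le C\eta^2 .
\end{equation}

\begin{lemma}\label{l:corr}
Let $U\in\U$, and let $\varphi=\sum\varphi_jG_j\in C_c^\infty(\omega)$ vanish on all non-interior cells. Put $J=KU+\sum\varphi_j\bullet N_j$. For each cell $O$ set
\[
d_O=\|\G U-\varphi\|_{L^2(O\cap\omega)}+\eps\sup_O\bigl(\eta|\nabla\varphi|+\eta^2|\nabla^2\varphi|\bigr),\qquad d^2=\sum_Od_O^2 .
\]
Then, for all $v=KV+r\in W$,
\begin{align}
\|J^W-KU\|&\le C(\eta^2/h)(\|\G U\|+d),\label{e:c1}\\
|a(J^W)-b(U)|&\le C\sum_Od_O\bigl(d_O+\|\G U\|_{L^2(O\cap\omega)}\bigr),\label{e:c2}\\
|a(J^W,v)-b(U,V)|&\le Cd\,\|e(v)\|.\label{e:c3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{e:bullet} and \eqref{e:N}, $e(J)=\sum\varphi_jE_j$ up to an error of norm at most $Cd_O$ over each cell $O$. At the same cost, $\varphi$ may be frozen at a point of $O$, both here and as an approximation of $\G U$. For frozen $\varphi$ the two energies over $O$ coincide, so \eqref{e:c2} holds for $J$. The frozen stress is orthogonal to $e(\V_0)$. Testing $a(J^0,\cdot)=a(J,\cdot)$ with $J^0=J-J^W$ and dividing by $\mu^2$ therefore gives $\|e(J^0)\|\le Cd$. Now \eqref{e:c2} follows from $a(J^W)=a(J)-a(J^0)$, and \eqref{e:c1} from \eqref{e:N} and \eqref{e:split}.

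Next, up to an error $Cd\|e(v)\|$, the quantity $a(J^W,v)=a(J,v)$ equals
\[
\sum_j\int\varphi_j\sigma_j:e(\bar r)+\sum_j\int\varphi_j\sigma_j:\E\G\bar V .
\]
Testing $\sigma_j$ with $\varphi_j\bullet\bar r$ turns the first sum into $-\sum\int\sigma_j:D_{\varphi_j}\bar r$. By \eqref{e:dec}, this is at most $Cd\|e(v)\|$ in modulus.

The second sum is $\sum\int_\omega\varphi_j(n_j:\nabla\bar u+M_j:h\nabla^2\bar w)$, where $n_j$ and $M_j$ are the in-plane blocks of $\int_I\sigma_j\,dt$ and $-\int_It\sigma_j\,dt$. Replacing them by their cell means gives exactly $b(U,V)$. Testing $\sigma_j$ with Kirchhoff--Love fields shows that $\Div n_j=0$ and $\Div\Div M_j=0$. Thus the Fourier coefficient $\hat M$ of $M_j$ at a frequency $\xi\ne0$ satisfies $\hat M\xi\perp\xi$. Adding a skew matrix of size at most $C|\hat M|$ achieves $\hat M\xi=0$, and does not affect the product with $\nabla^2\bar w$. Hence each row of the oscillating parts can be written as $(\nabla^\perp p)(\hat x/\eps)$, with $p$ periodic and $\|p\|_{H^1(Y)}\le C$. For $f\in H^1(\omega)$,
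\[
\Bigl|\int\varphi_j(\nabla^\perp p)(\hat x/\eps)\cdot\nabla f\Bigr|=\eps\Bigl|\int p(\hat x/\eps)\nabla^\perp\varphi_j\cdot\nabla f\Bigr|\le Cd\|\nabla f\| .
\]
Taking for $f$ the components of $\bar u$ and $h\nabla\bar w$ proves \eqref{e:c3}.
\end{proof}

\subsection{Proofs for Section \ref{s:res}}
\noindent{\bf A. Proof of Theorem \ref{t:res}, part 1}

Take $\alpha$ from Lemma \ref{l:reg} and put $\fe=(\eta k)^\alpha$. All operators in \eqref{e:main} are contractions, so we may assume that $\eta k$ is small. In Lemma \ref{l:dec} we choose $V\in\U$. All error terms in Lemma \ref{l:slow} are then at most $C\fe[v]$.

\emph{Step 1: reduction.} Write $S,\cS,\ft$ for $S_{-1},\cS_{-1},\ft_{-1}$, and put $R_0=1-S$, $\cR_0=1-\cS$. Then $\chi_{\Omega_1}\le S\le1$. Lemma \ref{l:slow} gives $\|v\|\le C\|v\|_{L^2(\Omega_1)}+C\fe[v]$. Together with \eqref{e:split}, this shows that $c[v]^2\le\ft(v)\le C[v]^2$ on $W$.

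Testing the resolvent equation with $\V_0$ and then with $W$ gives $R=R_0+X$, where $Xf=Sv_f$ and $v_f$ is the maximiser in
\[
(Xf,f)=\max_{v\in W}\Phi(v),\qquad\Phi(v)=2\operatorname{Re}(Sf,v)-\ft(v).
\]
In the same way $\cR=\cR_0+\mathcal X$, with
\[
(\mathcal XF,F)=\max_{U\in\U}\Phi_0(U),\qquad\Phi_0(U)=2\operatorname{Re}(\cS F,U)-(\cS U,U)-b(U)/s .
\]

\emph{Step 2: comparison of the maxima.} Let $\|F\|=1$ and $f=\T^*F$, and let $U$ maximise $\Phi_0$. Then
\[
b(U,V)/s=(\cS(F-U),V)\qquad\forall V\in\U,
\]
and $\|U\|+s^{-1/2}\|\G U\|\le C$. So Lemma \ref{l:reg} applies to $U$.

Let $\varphi$ be the mollification, with radius $\eta$, of $\chi_{\omega\setminus\omega_{4\eta}}\G U$. Since $\eps\le\eta$, the sum of $d_O^2$ over the cells meeting $\omega_{8\eta}$ is at most $C\|\G U\|^2_{L^2(\omega_{11\eta})}\le Cs\fe$. The sum over the other cells is at most $C\eta^2\|\nabla\G U\|^2_{L^2(\omega\setminus\omega_\eta)}\le Cs\fe^2$. Put $v_1=J^W$ and sum \eqref{e:c2} separately over these two families. With \eqref{e:c1}, \eqref{e:par} and Lemma \ref{l:slow} we obtain
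\[
d^2\le Cs\fe,\qquad|a(v_1)-b(U)|\le Cs\fe,\qquad\|\T v_1-U\|+\|(1-\Pi)v_1\|\le C\fe .
\]
Hence $\Phi(v_1)=\Phi_0(U)+O(\fe)$. For $v=KV+r\in W$, Lemma \ref{l:slow} and \eqref{e:c3} give
\begin{align*}
\ft(v_f-v_1,v)&=(S(f-v_1),v)-a(v_1,v)/s\\
&=(\cS(F-U),V)-b(U,V)/s+O(\fe^{1/2})[v]=O(\fe^{1/2})[v].
\end{align*}
Thus $\Phi(v_f)-\Phi(v_1)=\ft(v_f-v_1)=O(\fe)$. Since $X$ and $\mathcal X$ are self-adjoint, $\|\T X\T^*-\mathcal X\|\le C\fe$.

\emph{Step 3: conclusion.} Let $\chi$ be the indicator of a union of cells whose intersection with $\omega$ lies in $\omega_{3\eps}$. As $[v_f]\le C\|f\|$, Lemma \ref{l:slow} gives $\|X\chi\|=\|\chi X\|\le C\fe$. We may take $\chi=1-\Pi$. Since $\T R_0=\cR_0\T$ and $R_0=\Pi R_0\Pi$, both norm estimates follow, and so does $\|R-\Pi R\Pi\|\le C\fe$.

The operator $\cR_0+\T X\T^*$ is within $C\fe$ of $\cR$. It equals $\T R\T^*$ on the range of $\T$, and $\cR_0$ on the orthogonal complement. Its spectrum therefore contains $\sigma(\Pi R\Pi)$ and is contained in $\sigma(\Pi R\Pi)\cup\sigma(R_0)$. Finally, each non-zero point of $\sigma(R_0)$ has an eigenfunction supported over an interior cell in $\omega_{3\eps}$. By $\|X\chi\|\le C\fe$, this point is within $C\fe$ of $\sigma(R)$. \qed

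\medskip\noindent{\bf B. Proof of Theorem \ref{t:res}, part 2}

Let $P_1$ be the orthogonal projection onto the fields that are supported in the stiff parts of interior cells and have zero $\rho^\eps$-mean over each cell. Then $\cR\T P_1=0$, so both norms are at least $\|RP_1\|=\|P_1R\|$.

Suppose first that $\eta k\le c_0$, with $c_0$ small. Fix $x_0\in\omega$ and a real $\Psi_0\in C_c^\infty$, $\Psi_0\neq0$, supported in a small disc about the origin. Put $\Psi=\Psi_0(k(\hat x-x_0))$, $\psi=\partial_1\Psi$ and $f=\chi_{\Omega_1}\psi e_3/\rho^\eps$. Then $\|f\|\le C$ and $\|\Psi\|\le C/k$. Since $s=h^2k^4$, the field $v=K(0,\psi)$ satisfies $[v]\le C$, while $(f,v)\ge c$. Hence $(Rf,f)\ge c$.

On $\Omega_1$ we have $Rf=v_f=K(u,w)+r$. By Lemma \ref{l:slow},
\[
c\le(Rf,f)\le|Y_1|\Bigl|\int_\omega\psi w\Bigr|+C\eta k\le Ck^{-1}\|\nabla w\|_{L^2(\omega^\eps)}+C\eta k .
\]
Let $p$ be the cellwise mean of $\nabla w$. The last bound and \eqref{e:small} give $\|p\|_{L^2(\omega^\eps)}\ge ck$. Also by \eqref{e:small}, over the interior cells $v_f$ equals a cellwise constant plus $(-x_3p,\,p\cdot\hat x)$, up to an error of total norm $C(\eta k)^2$. On the stiff part of a cell, the root-mean-square distance of $(-x_3p,\,p\cdot\hat x)$ from the constants is at least $c\eta|p|$. Thus $\|P_1Rf\|\ge c\eta k-C(\eta k)^2\ge c\eta k/2$.

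If $\eta\le c_0<\eta k$, choose $s'\in[h^2,s)$ whose wavenumber is $c_0/\eta$, and let $R'$ be the corresponding resolvent. Then $R\ge R'\ge(R')^2$, so $\|P_1R\|\ge\|P_1RP_1\|\ge\|P_1R'\|^2\ge c$. \qed

\medskip\noindent{\bf C. Proof of Theorem \ref{t:res}, part 3}

All the operators, and the projection onto $W$, commute with the reflection. For membrane fields the construction in Lemma \ref{l:dec} gives $w=0$. So Lemma \ref{l:slow} holds with $k=\max\{1,\sqrt s\}$, because $\|\nabla u\|+h^{-1}\|r\|\le C\sqrt s[v]$. Only the correctors for $G=(A,0)$ occur, and they are membrane fields. An odd component satisfies $\|v_3\|\le h\|e(v)\|$, so \eqref{e:N} and \eqref{e:incl} give \eqref{e:c1} with $\eta$ in place of $\eta^2/h$. Lemma \ref{l:reg} also holds with the new $k$. The proof of part 1 now applies unchanged. \qed

\subsection{Proofs for Section \ref{s:spec}}
\noindent{\bf A. Proof of Theorem \ref{t:spec}}

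Let $\Lambda^-$ be the closed set of $\lambda$ with $\dist(\lambda,\sigma(\A/s))\to0$, and let $\Lambda^+$ be the set of subsequential limits of points of $\sigma(\A/s)$. With $\Lambda$ as in the theorem, we must prove $\Lambda^+\subset\Lambda\subset\Lambda^-$. We may pass to subsequences freely, and constants may now depend on $\lambda$. Put $\tn v^2=a(v)/s+(v,v)$ and
\[
{\rm res}(z,\lambda)=\sup_{v\in\V}\frac{|a(z,v)/s-\lambda(z,v)|}{\|z\|\,\tn v},\qquad z\in\V\setminus\{0\}.
\]
By the spectral theorem, $\dist(\lambda,\sigma(\A/s))\le C\,{\rm res}(z,\lambda)$ whenever the residual is at most one.

\emph{Step 1: the case $q_0=\infty$.} Let $\lambda>0$ and rescale one inclusion to $Y_0\times\delta I$, with coordinates $(y,y_3)$. The target eigenvalue becomes $L=\lambda q\hat\delta^2$. Fix a Lebesgue point $y_0\in Y_0$ of $(\C_0,\rho_0)$. It suffices to find, for each $N\ge1$, fields $z$ supported over discs $D$ shrinking to $y_0$, such that for all $v\in H^1$
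\begin{equation}\label{e:high}
\Bigl|\int\C_0e(z):\overline{e(v)}-L\rho_0z\cdot\bar v\Bigr|\le\bigl(C/N+o(1)\bigr)\|z\|\bigl(\sqrt L\|e(v)\|+L\|v\|\bigr).
\end{equation}
For the fields below, the thickness means of $|z|^2$ and $|e(z)|^2/L$ are at most $C\|z\|^2/|D|$ at each $y$. We may therefore freeze the coefficients at $y_0$. Fix a real bump function $\varphi_0$. Along a subsequence, one of two cases occurs.

Suppose that $\delta^2L\ge c$. Then $L\to\infty$, since $q\to\infty$. Consider the lowest eigenvalue of the homogeneous layer on fields ${\rm e}^{i\xi\cdot y}U(y_3)$. It is continuous in $\xi$, vanishes at $\xi=0$, and tends to infinity with $|\xi|$ by Lemma \ref{l:four}. So it equals $L$ for some $\xi$. Let $z$ be the eigenfield multiplied by $\varphi_0(\sqrt L(y-y_0)/N)$. The gradient of this cut-off is $O(\sqrt L/N)$, which gives \eqref{e:high}.

Suppose that $\delta^2L\to0$. Then $\delta\to0$. Define $\kappa>0$ by $\delta^2\kappa^4(\C_0^{\rm r})_{1111}=12\rho_0L$, so that $\kappa\to\infty$ and $\delta\kappa\to0$. With $d(A)$ the minimiser in the definition of $\C_0^{\rm r}$, put
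\[
\psi=\varphi_0(\kappa(y-y_0)/N){\rm e}^{i\kappa y_1},\qquad z=K(0,\psi)-\tfrac12y_3^2\,d(\nabla^2\psi).
\]
Then $\|z-\psi e_3\|\le C\delta\kappa\|\psi\|$. The stress of $z$ is $-y_3\iota(\C_0^{\rm r}\nabla^2\psi)$, up to an error of norm $C\delta^2\kappa^3\|\psi\|=o(\sqrt L)\|\psi\|$. In the notation of \eqref{e:griso}, the main term pairs with $\overline{e(v)}$ to give
\[
\frac{\delta^2}{12}\int\Div(\C_0^{\rm r}\nabla^2\psi)\cdot\bar\theta
=\frac{\delta^2}{12}\int\Div\Div(\C_0^{\rm r}\nabla^2\psi)\,\overline{\hat v_3}+O(\delta^2\kappa^3)\|\psi\|\|e(v)\| .
\]
The first term on the right is $L\rho_0\int\psi\bar v_3+O(L/N)\|\psi\|\|v\|$. This proves \eqref{e:high}, and so $\Lambda^-=[0,\infty)$.

From now on $q_0<\infty$. By \eqref{e:split} and \eqref{e:par}, $[v^W]\le C\tn v$ for $v\in\V$.

\emph{Step 2: $\Sigma\subset\Lambda^-$.} Let $\lambda\in\Sigma$, and choose $\lambda'\in q^{-1}\Sigma_\delta$ tending to $\lambda$. Let $z$ consist of copies of a corresponding eigenfunction in three consecutive inclusions, with coefficients $1,-2,1$. Then
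\[
a(z,v)/s-\lambda'(z,v)=-\lambda'(z,v^W).
\]
The right-hand side involves only a second difference, with step $\eps$, of $v^W=K(u,w)+r$. By \eqref{e:dec}, this difference has norm at most $C(\eps+\eps^2/h)\|e(v^W)\|$. So ${\rm res}(z,\lambda')\le C\mu\sqrt q\to0$ by \eqref{e:par}.

From now on $\lambda\notin\Sigma$, so that the operators $S_{\lambda'}$ are uniformly bounded for $\lambda'$ near $\lambda$.

\emph{Step 3: the intervals.} We show that $\lambda\in\Lambda^-$ in two situations:
\begin{enumerate}
\item[(i)] $p_{\rm m}=\infty$ and $\beta(\lambda)$ has a non-negative eigenvalue;
\item[(ii)] $p_{\rm b}=\infty$ and $\beta_{33}(\lambda)\ge0$.
\end{enumerate}
The derivative of $\lambda m_\delta(q\lambda)$ is the Gram matrix of the fields $\cS_\lambda e_i$ on $Z$, which is at least $\int_{Y_1}\rho_1$. Hence $\beta$ is strictly increasing on each interval of its domain. Since $\Lambda^-$ is closed, we may assume strict positivity in (i) and (ii).

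Consider the infinite periodic plate with quasimomentum $(\xi,0)$, $0\le\xi\le\pi/\eps$, and let $W_\xi$ be the analogue of $W$. By \eqref{e:schur}, the number of Bloch eigenvalues of $a/s$ below $\lambda$ equals the number of eigenvalues of $q^{-1}B_\delta$ below $\lambda$, plus the negative index of $\ft_\lambda$ on $W_\xi$.

At $\xi=\pi/\eps$ this index is eventually zero. Indeed, \eqref{e:modes}, \eqref{e:split} and \eqref{e:par} give $\|v\|^2\le C\mu^2q\,a(v)/s$ on $W_\xi$. In case (i) the index is eventually positive at $\xi_0=0$, because $\ft_\lambda(v)\to-\beta(\lambda)v\cdot\bar v$ for constant $v$. In case (ii) it is eventually positive at any fixed $\xi_0>0$. Indeed, $v=(K(0,{\rm e}^{i\xi_0x_1}))^W$ satisfies $a(v)/s\le Ch^2\xi_0^4/s\to0$, and $v-e_3\to0$ in mean square over $\eps Y\times hI$ by \eqref{e:split}. Thus $\ft_\lambda(v)\to-\beta_{33}(\lambda)$.

Bloch eigenvalues are continuous in $\xi$. So for some $\xi\in[\xi_0,\pi/\eps]$ there is a Bloch wave $g$, of mean square one, whose eigenvalue is exactly $\lambda$. It remains to localise it. Fix a real $\varphi\in C_c^\infty(\omega)$, $\varphi\neq0$. In case (i), testing the equation for $g$ with $\varphi v$ gives ${\rm res}(\varphi g,\lambda)\le Cs^{-1/2}\to0$.

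In case (ii) put $z=\varphi\bullet g$, so that $\|z\|\ge c$. Testing the equation for $g$ with $\varphi\bullet v$ gives
\[
a(z,v)-s\lambda(z,v)=\int\C^\mu D_\varphi g:\overline{e(v)}-\int\C^\mu e(g):\overline{D_\varphi v}+O(sh)\|v\| .
\]
Every Fourier frequency of $g^W$, $g^0$ and $\C^\mu e(g)$ has first component at least $\xi_0$ in modulus. Also $\|e(g^W)\|+\mu\|e(g^0)\|\le C\sqrt s$. Applying \eqref{e:modes} to $g^W$ and $g^0$ separately bounds the first integral by $C(h+\xi_0^{-1})s\tn v$.

In the second integral write $v=v^0+KV+r$. By \eqref{e:incl} and \eqref{e:dec}, the terms $v^0$ and $r$ contribute at most $C\eta s\tn v$. The field $D_\varphi KV$ is compactly supported in $\hat x$, and $\|\partial_1D_\varphi KV\|\le C\sqrt s\tn v$ by \eqref{e:dec}. The stress $\C^\mu e(g)$ is the $x_1$-derivative of a quasi-periodic field of norm at most $C\sqrt s/\xi_0$. Integrating by parts, we conclude that ${\rm res}(z,\lambda)\le C(\eta+\xi_0^{-1})$. As $\xi_0$ is arbitrary, $\lambda\in\Lambda^-$.

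If $\delta_0=p_{\rm b}=\infty$, the proof is complete. In that case \eqref{e:strip} gives $q_0\lambda<\zeta_*\le B_\infty$, hence $\beta(\lambda)\ge0$, for all $\lambda\in[0,\infty)\setminus\Sigma$. Thus $\Lambda=\Lambda^-=[0,\infty)$.

\emph{Step 4: limits of the reduced form.} In the remaining cases $\eta k\to0$. Indeed, either $k$ is bounded, or $\delta$ is bounded and $\eta^4s/h^2=q\mu^2\eta^2/\eps^2\to0$. Let $\lambda'\to\lambda$, and write $\ft=\ft_{\lambda'}$, $\beta=\beta(\lambda)$. Consider any sequence $v=KV+r\in W$ with $[v]=1$ and $V=(u,w)$. Lemma \ref{l:slow} and \eqref{e:dec} give
\begin{equation}\label{e:diag}
\ft(v)=a(v)/s-\int_\omega\beta V\cdot\bar V+o(1),\qquad\|u\|_{H^1}+h\|w\|_{H^2}\le C\sqrt s .
\end{equation}
Let $U\in\U$ be a sequence bounded in $L^2$, with $s^{-1/2}\G U\to G_0$ in $L^2$. In Lemma \ref{l:corr} choose $\varphi$ so that $s^{-1/2}\varphi\to G_0$ slowly enough to ensure $d=o(\sqrt s)$. By \eqref{e:c1}, \eqref{e:c3} and Lemma \ref{l:slow}, we have $\|\T J^W-U\|\to0$ and
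\begin{equation}\label{e:off}
\ft(J^W,v)=\int_\omega Q_*(G_0,s^{-1/2}\G V)-\int_\omega\beta U\cdot\bar V+o(1).
\end{equation}

In case (b), along a subsequence $s^{-1/2}(u,hw)\rightharpoonup(u_0,w_0)$ in $H^1\times H^2$. The limit lies in $\U$ by Lemma \ref{l:dec}, and $V\to(0,\sqrt{p_{\rm b}}\,w_0)$ in $L^2$. For fixed $(u',w')\in\U$ take $U=\sqrt s(u',w'/h)$. Then \eqref{e:off} tends to
\begin{equation}\label{e:Lb}
\int_\omega Q_*\bigl((e(u'),\nabla^2w'),(e(u_0),\nabla^2w_0)\bigr)-p_{\rm b}\beta_{33}\int_\omega w'\bar w_0 .
\end{equation}

In case (d), along a subsequence $u\rightharpoonup u_0$ in $H^1$, while $w\rightharpoonup w_0$ and $h\nabla^2w\rightharpoonup0$ in $L^2$. Fix $u'\in H^1$ vanishing on $\gamma_{\rm D}$, and $w'\in L^2$. Take $U=(u',\tilde w)$, where $\tilde w\in C_c^\infty(\omega)$ tends to $w'$ so slowly that $h\nabla^2\tilde w\to0$. Then \eqref{e:off} tends to
\begin{equation}\label{e:Ld}
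p_{\rm m}^{-1}\int_\omega Q_*\bigl((e(u'),0),(e(u_0),0)\bigr)-\int_\omega\beta(u',w')\cdot\overline{(u_0,w_0)} .
\end{equation}

\emph{Step 5: $\Lambda^+\subset\Lambda$.} Let $\lambda'\to\lambda\notin\Sigma$ be eigenvalues of $\A/s$. The eigenfunctions have the form $S_{\lambda'}v$, with $v\in W$, $[v]=1$ and $\ft(\cdot,v)=0$. If $V\to0$ in $L^2$, then \eqref{e:diag}, \eqref{e:split} and Lemma \ref{l:slow} would give $[v]\to0$. Hence
\[
\liminf\|V\|>0,\qquad\liminf\int_\omega\beta V\cdot\bar V\ge0 .
\]
In case (a) this is impossible, since $V\to0$ by \eqref{e:diag}. In case (e) it shows that $\beta$ is not negative definite. Whenever $u\to0$ in $L^2$, it shows that $\beta_{33}\ge0$. This settles case (c), and case (d) with $u_0=0$.

In case (b) we have $w_0\neq0$, and \eqref{e:Lb} vanishes for all $(u',w')$. So $p_{\rm b}\beta_{33}$ is an eigenvalue of $\A^{\rm bend}$. In case (d) with $u_0\ne0$ and $\beta_{33}<0$, the vanishing of \eqref{e:Ld} first gives $(\beta(u_0,w_0))_3=0$, and then $\A^{\rm memb}u_0=p_{\rm m}\beta^\sharp u_0$.

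\emph{Step 6: the remaining points of $\Lambda$.} In case (b) let $w'$ be an eigenfunction of $\A^{\rm bend}$ with eigenvalue $p_{\rm b}\beta_{33}$, and let $u'$ be its minimising in-plane displacement. In case (d) with $\beta_{33}<0$, let $u'\neq0$ lie in the kernel of $\A^{\rm memb}-p_{\rm m}\beta^\sharp$, and define $w'$ by $(\beta(u',w'))_3=0$. Then \eqref{e:Lb}, respectively \eqref{e:Ld}, vanishes for every sequence $v$. Hence $\sup_{[v]=1}|\ft_\lambda(J^W,v)|\to0$. Moreover, $\|S_\lambda J^W\|\ge\|J^W\|_{L^2(\Omega_1)}\ge c$. By \eqref{e:schur}, ${\rm res}(S_\lambda J^W,\lambda)\to0$, so $\lambda\in\Lambda^-$. \qed

\medskip\noindent{\bf B. Proof of Corollary \ref{c:gaps}}

Here $q=\hat\delta^{-2}$, $p_{\rm m}=1$ and $p_{\rm b}=\infty$. If $\delta_0=0$, then $q_0=\infty$. The case $\delta_0=\infty$ was settled at the end of Step 3.

Let $0<\delta_0<\infty$. The field $e_3$ does not vanish on $\partial Y_0\times I$, so it is not a finite sum of eigenfunctions of $B_{\delta_0}$. Thus $\beta_{33}$ has infinitely many poles. Immediately to the right of each pole there is an interval, disjoint from $\Sigma$, on which $\beta_{33}<0$. There $\beta^\sharp u\cdot u=\max_w\beta(u,w)\cdot(u,w)$ for $u\in\R^2$, so $\beta^\sharp$ is strictly increasing. Each eigenvalue of $\A^{\rm memb}-\beta^\sharp(\lambda)$ therefore vanishes at most once, and $\Lambda$ is discrete in this interval. So the interval contains a gap. The gaps obtained from different poles are distinct, because the poles belong to $\Lambda$. \qed

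\subsection{Proof for Section \ref{s:evo}}
Put $B=\A^{\rm eff}/s$ and $\mathcal E=R\T^*-\T^*\cR$, so that $\|\mathcal E\|\le C(\eta k)^\alpha$. Let $z(T)=\cos(T\sqrt B)\cR^2F$ and
\[
v=R\T^*(B+1)z=\T^*z+\mathcal E(B+1)z .
\]
Then $(\A/s+1)v=\T^*(B+1)z$, which gives $v''+(\A/s)v=-\mathcal E(B+1)^2z$. Also $v'(0)=0$ and $\|(B+1)^2z\|\le\|F\|$. Corollary \ref{c:evo} follows from Duhamel's formula and $|\sin(T\sqrt\lambda)|/\sqrt\lambda\le|T|$. \qed

\appendix
\section{Appendix}
\subsection{Korn inequalities and decomposition of displacements}
\begin{lemma}\label{l:four}
For any $h>0$ and $v={\rm e}^{i\xi\cdot\hat x}U(x_3)$ on $\R^2\times hI$,
\[
|\xi|\|U_*\|+|\xi|\min\{1,h|\xi|\}\|U_3\|\le C\|e(v)\| .
\]
\end{lemma}
\begin{proof}
Rotate so that $\xi=(\kappa,0)$, $\kappa>0$. The entries $e_{11},e_{12}$ control $\kappa U_*$. Divide $hI$ into equal intervals of length $l$ comparable to $\min\{h,1/\kappa\}$. On each of them, test $2e_{13}=U_1'+i\kappa U_3$ with a bump function and use $U_3'=e_{33}$. This gives, on each interval,
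\[
\kappa\|U_3\|\le C\bigl(\|e_{13}\|+l^{-1}\|U_1\|+\kappa l\|e_{33}\|\bigr)\le C(\kappa l)^{-1}\|e(v)\|.\qedhere
\]
\end{proof}
By Parseval's identity, a quasi-periodic field whose frequencies all have modulus at least $\kappa$ satisfies
\begin{equation}\label{e:modes}
\|v_*\|+h\|\nabla v_3\|+h\kappa\|v\|\le C(h+\kappa^{-1})\|e(v)\| .
\end{equation}
A field supported in one inclusion can be continued antiperiodically, with $\kappa=\pi/\eps$. Hence
\begin{equation}\label{e:incl}
\|v_*\|+h\|\nabla v_3\|+\delta\|v\|\le C\eta\|e(v)\|\qquad\forall v\in\V_0 .
\end{equation}

Let $D\subset\R^2$ be a bounded connected Lipschitz domain, $h\le1$ and $v\in H^1(D\times hI)^3$. Let $\hat v$ and $\theta$ be the thickness means of $v$ and of $12x_3v_*/h^2$, and put $\check v=v-\hat v-x_3(\theta,0)$. Griso's theorem (\cite[Theorem 2.3]{Gr05}; see also \cite[Appendix A.1]{BCVZ}) states that
\begin{equation}\label{e:griso}
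\|e(\hat v_*)\|+h\|e(\theta)\|+\|\nabla\hat v_3+\theta\|+h^{-1}\|\check v\|+\|\nabla\check v\|\le C\|e(v)\| .
\end{equation}

\begin{lemma}\label{l:dec}
After subtracting a rigid motion from $v$, one has $v=KV+r$, $V=(u,w)$, with
\begin{equation}\label{e:dec}
\|u\|_{H^1}+h\|w\|_{H^2}+h^{-1}\|r\|+\|\nabla r\|\le C\|e(v)\| .
\end{equation}
If $D=\omega$ and $v\in\V$, no rigid motion is needed and $u=0$ on $\gamma_{\rm D}$. In that case, if $h\to0$ and $\|e(v)\|$ is bounded, all weak limits of $(u,hw)$ lie in $\U$. If $\gamma_{\rm D}$ is a finite union of non-degenerate arcs, one can take $V\in\U$.
\end{lemma}
\begin{proof}
Normalise $\|e(v)\|=1$, and put $u=\hat v_*$, $g=\nabla\hat v_3+\theta$. We first claim that
\[
\|u\|_{H^1}+h\|\theta\|_{H^1}+h\|\hat v_3\|_{H^1}\le C .
\]
For $v\in\V$ this follows from \eqref{e:griso} and the Korn and Poincar\'e inequalities, since $\hat v,\theta$ vanish on $\gamma_{\rm D}$. In general, $\theta=c_1+c_2\hat x^\perp+O(1/h)$ in $H^1$. Testing $g$ with $\nabla^\perp\psi$, for a fixed $\psi\in C_c^\infty(D)$ of integral one, shows that $|c_2|\le C/h$. The claim follows after subtracting the rigid motion $(x_3c_1,-c_1\cdot\hat x)$, an in-plane rigid motion and a vertical translation.

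Take a finite smooth partition of unity $\chi_j$ on $\overline D$, adapted to the Lipschitz charts. Let $M_j$ be a mollifier at scale $ch$ whose kernel is supported in the corresponding interior cone. Put $w_1=\sum\chi_jM_j\hat v_3$. From $\nabla M_j\hat v_3=M_jg-M_j\theta$ we get $h\|w_1\|_{H^2}+\|\hat v_3-w_1\|_{H^1}\le C$. Extend $\hat v_3-w_1$ to $\R^2$, mollify it at scale $h$, and add the result to $w_1$. The function $w$ so obtained satisfies
\begin{equation}\label{e:w}
h\|w\|_{H^2}+\|\nabla(w-\hat v_3)\|+h^{-1}\|w-\hat v_3\|\le C .
\end{equation}
Then $r=\check v+(x_3(\theta+\nabla w),\hat v_3-w)$ satisfies \eqref{e:dec}. As $h\to0$, the functions $hw$ and $h\nabla w$ have the same weak $H^1$ limits as $h\hat v_3$ and $-h\theta$. This proves the claim on weak limits.

For a finite union of arcs, let $\mathcal N_t$ be the $t$-neighbourhood of $\gamma_{\rm D}$ in $\omega$. Local Poincar\'e inequalities give $\|f\|_{L^2(\mathcal N_t)}\le Ct\|\nabla f\|_{L^2(\mathcal N_{Ct})}$ for $f$ vanishing on $\gamma_{\rm D}$. Apply this to $\theta$ and then to $\hat v_3$. With \eqref{e:w}, we obtain $\|\nabla w\|_{L^2(\mathcal N_{2h})}+h^{-1}\|w\|_{L^2(\mathcal N_{2h})}\le C$. So \eqref{e:w} is preserved if $w$ is multiplied by a cut-off at scale $h$ that vanishes near $\gamma_{\rm D}$ and equals one outside $\mathcal N_{2h}$.
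\end{proof}

\subsection{Extension}
\begin{lemma}\label{l:ext}
Every $v\in H^1(Y_1\times\delta I)^3$ has an extension $\tilde v$ to $Y\times\delta I$ with $\|e(\tilde v)\|\le C\|e(v)\|$, uniformly in $\delta\in(0,\infty)$.
\end{lemma}
\begin{proof}
Let $\mathsf P$ be Stein's extension operator from $Y_1$ to $Y$, applied on each horizontal slice. It is bounded on $L^2$, $H^1$ and $H^2$, and commutes with $\partial_3$. For $\delta\le1$, apply it to $u,w,r$ from Lemma \ref{l:dec}, and keep the rigid motion unchanged.

For $\delta>1$, cover $\delta\overline I$ by unit subintervals $I_j$ with bounded overlap, and take a subordinate partition of unity with $|\psi_j'|\le C$. Korn's inequality gives rigid motions $r_j$ with $\|v-r_j\|_{H^1(Y_1\times I_j)}\le C\|e(v)\|_{L^2(Y_1\times I_j)}$. Put $\tilde v=\sum\psi_j(r_j+\mathsf P(v-r_j))$. Since $\sum\psi_j'=0$, the rigid motions enter $e(\tilde v)$ only through $v-r_j$ and through the differences $r_j-r_i$ on overlaps. These differences are affine on slices, so their norms over $Y$ are controlled by their norms over $Y_1$, and hence by those of $v-r_i$ and $v-r_j$.
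\end{proof}

\subsection{Regularity for the effective plate}
\begin{lemma}\label{l:reg}
Let $\gamma_{\rm D}$ be a finite union of non-degenerate arcs and $\eta k\le1$. Suppose that $U=(u,w)\in\U$ satisfies $b(U,V)=\int g\cdot\bar V$ for all $V\in\U$, with $\|\G U\|\le C\sqrt s$ and $\|g\|\le Cs$. Then
\[
s^{-1}\|\G U\|^2_{L^2(\omega_{11\eta})}+s^{-1/2}\eta\|\nabla\G U\|_{L^2(\omega\setminus\omega_\eta)}\le C(\eta k)^\alpha .
\]
Here $\alpha=1$ for a smooth clamped plate, and otherwise $\alpha\in(0,1/2]$ is independent of the parameters. If $w=g_3=0$, the same holds with $k=\max\{1,\sqrt s\}$.
\end{lemma}
\begin{proof}
The pair $(u,hw)$ solves a strongly elliptic system with right-hand side $(g_*,g_3/h)$. Its coefficients are constant, and range over a compact set of positive definite forms by Proposition \ref{p:cell}.

\emph{Smooth clamped plates.} The solution operator is bounded from $H^{-1}\times H^{-2}$ to $H^1\times H^2$ and, by \cite{ADN}, from $H^1\times L^2$ to $H^3\times H^4$. The equation gives $\|g_3\|_{H^{-2}}\le Ch\sqrt s$. By interpolation and \eqref{e:par},
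\[
\|\G U\|_{H^1}\le C\bigl(\|g_*\|+h^{-1}\|g_3\|^{1/2}\|g_3\|_{H^{-2}}^{1/2}\bigr)\le Ck\sqrt s .
\]
It remains to use $\|f\|^2_{L^2(\omega_t)}\le Ct\|f\|\|f\|_{H^1}$.

\emph{General case.} Extend $g$ and $\Gamma=|\nabla u|+h|\nabla^2w|$ by zero, and put $\ell=c/k$. Consider a disc $D_r$ with $r\le\ell$, and a cut-off $\chi$ between $D_r$ and $D_{2r}$. If $D_{2r}$ meets $\gamma_{\rm D}$, let $\tilde U=U$. Otherwise obtain $\tilde U$ by subtracting from $u$ and $w$ the constant and the affine function given by Poincar\'e's inequality. Test the equation with $\chi^4\tilde U$ and apply Korn's inequality in $\omega$ to $\chi^2\tilde u$. This gives the Caccioppoli inequality
\[
\|\Gamma\|_{L^2(D_r)}\le C\bigl\|r^{-1}|\tilde u|+hr^{-1}|\nabla\tilde w|+hr^{-2}|\tilde w|+r|g_*|+r^2h^{-1}|g_3|\bigr\|_{L^2(D_{2r}\cap\omega)} .
\]
The planar Sobolev--Poincar\'e inequality from $W^{1,1}$ to $L^2$ now gives, for a fixed $M\ge2$,
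\[
r^{-1}\|\Gamma\|_{L^2(D_r)}\le Cr^{-2}\|\Gamma\|_{L^1(D_{Mr})}+C(hk)^{-1}\|g\|_{L^2(D_{Mr})} .
\]
Thus, inside any disc $D_{2\ell}$, the function $\Gamma+(hk)^{-1}\|g\|_{L^2(D_{2\ell})}$ satisfies a weak reverse H\"older inequality. By Gehring's lemma \cite[Chapter V]{Gi}, for some $p>2$ its $L^p$ mean on $D_\ell$ is bounded by $C$ times its $L^2$ mean on $D_{2\ell}$. Put $\alpha=1/2-1/p$. Use H\"older's inequality with $|\omega_t\cap D_\ell|\le Ct\ell$, and sum over a cover of bounded overlap. For $t\le\ell$ this yields
\begin{equation}\label{e:layer}
\|\Gamma\|_{L^2(\omega_t)}\le C(tk)^\alpha\bigl(\|\Gamma\|+(hk^2)^{-1}\|g\|\bigr)\le C(tk)^\alpha\sqrt s ,
\end{equation}
and for $t>\ell$ the bound is trivial.

For $D_{2r}\subset\omega$ and $r\le\ell$, the interior estimate for the system reads
\[
\|\nabla\G U\|_{L^2(D_r)}\le C\bigl(r^{-1}\|\Gamma\|_{L^2(D_{2r})}+(hk)^{-1}\|g\|_{L^2(D_{2r})}\bigr).
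\]
Cover $\omega\setminus\omega_\eta$ by such discs, with $r$ comparable to the smaller of $\ell$ and the distance to $\partial\omega$. Summing over dyadic layers with \eqref{e:layer} gives
\[
\|\nabla\G U\|_{L^2(\omega\setminus\omega_\eta)}\le C\bigl(\eta^{-1}(\eta k)^\alpha+k\bigr)\sqrt s ,
\]
which proves the claim. If $w=g_3=0$, the factor $(hk)^{-1}$ is replaced by $1$ throughout, and both cases use only $\sqrt s\le k$.
\end{proof}

\end{document}
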